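\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\hh{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Fisher information and Heisenberg limit\\ in non-Markovian quantum metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
This article deals with the estimation of a parameter by a finite dimensional quantum probe which is coupled to a Gaussian bosonic bath with memory and is also subject to Markovian noise. We show that the largest quantum Fisher information over all adaptive protocols is, up to a factor $4e$, the square of the value of an explicit convex problem. This factor is the same for every duration, every dimension and every noise strength. For stationary baths with decaying correlations, we obtain a necessary and sufficient condition for the Heisenberg limit, with the exact leading constant whether or not the condition holds.
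\end{abstract}

\parindent=0pt
\parskip 5pt

\section{Introduction and statement of the results.}\label{s1}

\subsection{Introduction.}

Quantum metrology is the estimation of a parameter $\theta$ from the evolution of a quantum system, the probe, whose Hamiltonian contains a term $\theta G$. The precision available after a time $T$ is measured by the quantum Fisher information of the final state \cite{BC}. Without noise, this quantity grows like $T^2$ (the Heisenberg limit). Noise often reduces the growth to $T$ (the standard quantum limit). For Markovian noise with Lindblad operators $L_k$, the alternative is decided by a theorem of Demkowicz-Dobrza\'nski, Czajkowski and Sekatski \cite{DCS} and of Zhou, Zhang, Preskill and Jiang \cite{ZZPJ}. When noiseless ancillas and arbitrarily fast controls are allowed, the Heisenberg limit is reached if and only if $G$ lies outside the span of $I$, $L_k$, $L_k^\star$ and $L_k^\star L_l$. The constants in front of $T^2$ and $T$ are found in \cite{ZZPJ} and \cite{ZJ}.

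Our goal is to solve the same problem, with the same resources, for a noise with memory. We use the standard Hamiltonian model of such a noise, a linear coupling to a bosonic bath in a Gaussian state. The bath is prepared once, it cannot be controlled, and it becomes entangled with the probe. No weak coupling approximation is made.

More precisely, the probe has the state space $\C^d$. In the interaction picture of the bath, the Hamiltonian is:
\begin{equation}\label{ham}
H_\theta(t)=H_0(t)+\theta G(t)+\sum_{\mu=1}^{\nu}S_\mu\otimes B_\mu(t).
\end{equation}
Here $H_0(t)$, $G(t)$ and the $S_\mu$ are Hermitian matrices, and the $B_\mu(t)$ are Gaussian fields with an arbitrary continuous correlation function. The probe may also be subject to a Markovian noise with Lindblad operators $L_1,\dots,L_r$. We denote by $F(T)$ the supremum of the quantum Fisher information at time $T$ over all protocols, including those with ancillas, error correction, measurements and feedback (see Section \ref{s2}). We construct a quantity $K(T)$, defined in (\ref{defK}) by a convex problem in which no protocol appears, such that for {\sl all} $T>0$:
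\begin{equation}\label{main}
\frac{K(T)^2}{4e}\ \le\ F(T)\ \le\ K(T)^2 .
\end{equation}
For stationary baths, we also find the exact behavior of $F(T)$ as $T$ tends to infinity.

Sufficient conditions for the Heisenberg limit are known when the noise has memory. For $r=0$, it is enough that $G$ be outside the span of $I$ and the $S_\mu$ (see \cite{SSD,MCLZ,ZLJT,ST}, and \cite{GK} for dressed states). Shravan and Thurtell \cite{ST} conjecture that this condition is also necessary for environments with continuous spectrum. Theorem \ref{T2} below gives the necessary and sufficient condition for stationary Gaussian baths with decaying correlations. It proves the conjecture when the noise is nondegenerate at zero frequency, and it shows that the conjecture is false in general.

Concerning upper bounds, the Markovian case at finite times is studied in \cite{WL,DGD,PA}. For general memory, one has the formula of \cite{AY}, whose size is exponential in the number of controls, and the numerically evaluated bounds of \cite{KAD,DD}. The closest works to ours are \cite{GKKD,KNGS,RPV,RKC}. They give explicit bounds for {\sl classical} noise with memory, by trading the signal for a translation of the noise, with optimal protocols in particular cases. In contrast, (\ref{main}) is a two-sided estimate, and it covers quantum baths, noncommuting couplings and time dependent signals.

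Several ingredients of the proof come from earlier works. The upper bound is proved in the Heisenberg picture, where the commutator of a field with an evolved observable reduces to a time integral of commutators with matrices of the probe. Such an identity is used for the spin-photon system in \cite[Propositions 4.2 and 4.3]{AN}. We need it in Weyl form, and we combine it with a commutator estimate of the kind used in \cite{WL}. A displacement of the environment already appears in \cite{EDZM}. The lower bound uses codes labeled by an ancilla and selected by a minimax argument, as in \cite{ZZPJ,ZJ}. A similar duality is classical for the estimation of linear functionals in Gaussian noise \cite{Don}.

We do not know the best constant in the left hand side of (\ref{main}). Non-Gaussian environments and controls of limited speed are not studied here, although the upper bound holds a fortiori for such controls.

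\subsection{Construction and properties of the functional $K$.}

The functional splits the signal $G(t)$ into three parts. One is hidden by the bath, one is hidden by the Markovian noise, and the last one is a remainder.

{\it The bath term.} The correlation function of the fields is written as $\langle g_\mu(t),g_{\mu'}(s)\rangle$, where the $g_\mu$ are continuous maps with values in a Hilbert space $\hh$ (see Section \ref{s2}). For $\xi\in\hh$, set:
\begin{equation}\label{Sxi}
S_\xi(t)=\sum_{\mu}\re\langle \xi,g_\mu(t)\rangle\,S_\mu .
\end{equation}

{\it The Lindblad term.} For $x\in\C^r$ and for any Hermitian $r\times r$ matrix $y$, set $M_k=x_kI+\sum_l y_{kl}L_l$. As in \cite{DCS,ZZPJ}, we introduce:
\begin{equation}\label{albe}
\alpha(x,y)=\sum_k M_k^\star M_k,\qquad
\beta(x,y)=\sum_k\big(\overline{x_k}L_k+x_kL_k^\star\big)+\sum_{k,l}y_{kl}L_k^\star L_l .
\end{equation}
Both matrices are zero if $r=0$.

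{\it Definition of the functional.} For a Hermitian matrix $R$, let $\osc R$ be the difference between its largest and smallest eigenvalues. We define:
\begin{equation}\label{defK}
K(T)=\inf\Big\{\Big(\|\xi\|^2+4\int_0^T\|\alpha(x(t),y(t))\|\,dt\Big)^{1/2}+\int_0^T\osc R(t)\,dt\Big\},
\end{equation}
where:
\begin{equation}\label{defR}
R(t)=G(t)-S_\xi(t)-\beta(x(t),y(t)).
\end{equation}
The infimum is over all $\xi\in\hh$ and all bounded piecewise continuous functions $x$ and $y$. One may restrict $\xi$ to the closed real span of the $g_\mu(t)$. Hence $K(T)$ depends on the bath only through the real part of the correlation function. It does not depend on $H_0$.

The upper bound is the following statement.

\begin{prop}\label{Pup} For all $T>0$, one has $F(T)\le K(T)^2$.
\end{prop}

Its proof is the subject of Section \ref{s3}. To state our main result, we also denote by $F_0(T)$ the supremum of the Fisher information over the protocols which use no ancilla and only unitary pulses.

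\begin{theo}\label{T1} The inequalities (\ref{main}) hold for all $T>0$. If $r=0$, one has in addition:
$$ e^{-1}K(T)^2\le F_0(T)\le F(T)\le K(T)^2 .$$
\end{theo}

Thus, when all the noise comes from the bath, error correction and feedback improve on open loop pulses by at most a factor $e$. This Theorem is proved in Section \ref{s4}.

{\it Large times.} Suppose now that $G$ is constant and that $\re\langle g_\mu(t),g_{\mu'}(s)\rangle=C_{\mu\mu'}(t-s)$. The noise at zero frequency is the symmetric nonnegative matrix $\Sigma=\int_\R C(t)\,dt$. We make the following hypothesis:
$$ \int_\R(1+|t|^{1/2})\|C(t)\|\,dt<\infty,\qquad
\int_\R|t|\,|b\cdot C(t)b|\,dt<\infty\quad\text{for all } b\in\ker\Sigma. \leqno (H) $$
It holds in particular if $|t|\,\|C(t)\|$ is integrable. For $b\in\R^\nu$, set:
$$X(b,x,y)=\sum_\mu(\Sigma b)_\mu S_\mu+\beta(x,y).$$
Let ${\cal S}$ be the real vector space spanned by $I$ and the $X(b,x,y)$. We define:
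$$ \kappa_2=\min_{X\in{\cal S}}\big(\osc(G-X)\big)^2,\qquad
\kappa_1=\inf\big\{b\cdot\Sigma b+4\|\alpha(x,y)\|\ :\ G-X(b,x,y)\in\R I\big\}. $$

\begin{theo}\label{T2} Assume (H).

(i) If $G\notin{\cal S}$, then $\kappa_2>0$ and $F(T)/T^2\to\kappa_2$ as $T\to\infty$.

(ii) If $G\in{\cal S}$, then $\kappa_1<\infty$ and $F(T)/T\to\kappa_1$ as $T\to\infty$.
\end{theo}

Without the bath, one recovers the results of \cite{DCS,ZZPJ,ZJ}. If $r=0$ and $\Sigma$ is invertible, the condition $G\notin{\cal S}$ is the one conjectured in \cite{ST}. A counterexample to the conjecture is given by a spin coupled through the three Pauli matrices to the quantized magnetic field in its vacuum state. In this case $C(t)=O(|t|^{-3})$ and $\Sigma=0$ (see \cite[Section 1.2 and Proposition 3.2]{AN}). Therefore $F(T)\sim(\osc G)^2T^2$, although $I$ and the $S_\mu$ span all the Hermitian matrices.

{\it Many probes.} For $N$ qubits dephased by independent baths with memory, the Fisher information at fixed total time is known to scale as $N^{3/2}$ (the Zeno limit \cite{CHP,Mac}). This assumes that successive runs see independent baths. The role of correlations between runs is studied in \cite{KNGS} for classical noise. The next result shows that no protocol reaches the Zeno limit when the baths are not reset.

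\begin{coro}\label{Zeno} Let $r=0$, $d=2^N$ and $\nu=N$. Let $2S_\mu$ be the third Pauli matrix of the qubit $\mu$, and let $G=\sum_\mu S_\mu$. Suppose that:
$$\re\langle g_\mu(t),g_{\mu'}(s)\rangle=\delta_{\mu\mu'}\int_0^\infty J(\omega)\cos(\omega(t-s))\,d\omega ,$$
where $J\ge0$ is integrable and is bounded from below near $0$ by a positive multiple of a power of $\omega$. Then, for fixed $T$ and any $\eta>0$, one has $F(T)=O(N^{1+\eta})$.
\end{coro}

Theorem \ref{T2} and Corollary \ref{Zeno} are proved in Section \ref{s5}.

\section{The model.}\label{s2}

The total Hilbert space is $\C^d\otimes{\cal H}_{anc}\otimes{\cal F}$, where $d\ge2$. The ancilla space ${\cal H}_{anc}$ has any finite dimension and ${\cal F}$ is the space of the bath. Scalar products are antilinear in the first variable. The operator, trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Identity factors are omitted.

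{\it The bath.} The space ${\cal F}$ is the symmetric Fock space over $\hh$, with vacuum $\Omega$ and number operator ${\sf N}$. Set $\Phi(f)=a(f)+a^\star(f)$ and $W(f)=e^{i\Phi(f)}$. We shall use the following facts (see \cite[Section X.7]{RS}). The product $W(f)W(f')$ equals $W(f+f')$ up to a phase, and:
\begin{equation}\label{weyl}
W(f)^\star\Phi(g)W(f)=\Phi(g)+2\im\langle f,g\rangle,\quad
\langle\Omega,W(f)\Omega\rangle=e^{-\|f\|^2/2},\quad \|\Phi(f)\Omega\|=\|f\| .
\end{equation}
The fields are $B_\mu(t)=\Phi(g_\mu(t))$, and the initial state of the bath is $\Omega$. Every continuous positive definite kernel has the form $\langle g_\mu(t),g_{\mu'}(s)\rangle$, and a centered Gaussian state is determined by this kernel. Thus thermal states, squeezed states and classical Gaussian noises are all included. A nonzero mean is put in $H_0$.

{\it The dynamics.} The maps $H_0$ and $G$ are continuous. Let ${\cal F}_0$ be the space of all vectors $\Psi$ of the total space such that $\|\lambda^{\sf N}\Psi\|<\infty$ for every $\lambda>1$. A subset of ${\cal F}_0$ is called bounded if it is bounded for each of these norms.

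A product of $n$ operators $H_\theta(t_i)$ maps a unit vector with $k$ bosons to a vector with at most $k+n$ bosons. Its norm is at most:
$$c_0^n\sqrt{(k+n)!/k!}\ \le\ c_0^n\,2^{(k+n)/2}\sqrt{n!},$$
where $c_0$ is uniform for bounded $t_i$ and $\theta$. Therefore the Dyson series of (\ref{ham}) converges in ${\cal F}_0$, uniformly on bounded subsets. Since $H_\theta(t)$ is symmetric, its sum extends to a strongly continuous unitary propagator $U_\theta(t,s)$. The same estimate gives:
\begin{equation}\label{short}
U_\theta(t+\delta,t)\Psi=\Psi-i\delta H_\theta(t)\Psi+o(\delta),
\end{equation}
uniformly for $t\in[0,T]$, $|\theta|\le1$ and $\Psi$ in a bounded subset of ${\cal F}_0$. It also shows that $W(f)$ preserves ${\cal F}_0$, and that the vectors $\psi\otimes W(f)\Omega$ stay in a bounded subset when $\psi$ and $f$ are bounded.

The Markovian noise acts on the probe by:
$$ {\cal D}\varrho=\sum_{k=1}^r\Big(L_k\varrho L_k^\star-\frac12L_k^\star L_k\varrho-\frac12\varrho L_k^\star L_k\Big). $$
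We assume that $I,L_1,\dots,L_r$ are linearly independent, which can always be arranged by changing $H_0$. The equation of motion is:
$$\dot\varrho=-i[H_\theta(t),\varrho]+{\cal D}\varrho .$$
It is understood in the interaction picture of $U_\theta$, where it is a Lindblad equation with bounded operators, strongly continuous together with their adjoints. Its propagator ${\cal U}_\theta(t,s)$ is completely positive and trace preserving. In particular, it is a contraction for the trace norm.

{\it Protocols.} A protocol consists of a space ${\cal H}_{anc}$, an initial state $\rho_{in}$ on $\C^d\otimes{\cal H}_{anc}$, and finitely many quantum channels on this space, applied at given times in $(0,T]$. None of these data depends on $\theta$. Measurements and feedback are included by storing the outcomes in the ancilla.

The total state starts from $\rho_{in}\otimes|\Omega\rangle\langle\Omega|$ and evolves by ${\cal U}_\theta$ between the controls. Let $\rho_\theta$ be its partial trace over ${\cal F}$ at time $T$. By Duhamel's formula, $\rho_\theta$ is smooth in $\theta$ and:
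\begin{equation}\label{second}
\|\partial_\theta^2\rho_\theta\|_1\le\Big(2\int_0^T\|G(t)\|\,dt\Big)^2 .
\end{equation}
We work at $\theta=0$, since any other value amounts to a change of $H_0$. The quantum Fisher information of the protocol is:
\begin{equation}\label{qfi}
\sup_{O=O^\star}\ \frac{\big(\partial_\theta\tr(\rho_\theta O)|_{\theta=0}\big)^2}{\tr(\rho_0O^2)},
\end{equation}
with the convention $0/0=0$. By the Cauchy--Schwarz inequality, this agrees with the definition by the symmetric logarithmic derivative \cite{BC}.

\section{Upper bound for the Fisher information.}\label{s3}

We fix a protocol and a Hermitian operator $O$ on $\C^d\otimes{\cal H}_{anc}$, and we take $\theta=0$. Let $\varrho(t)$ be the total state at time $t$. Let $O(t)$ be the observable $O$ evolved backward from $T$ to $t$ by the adjoint dynamics, controls included. It is a bounded selfadjoint operator on the total space. Set:
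$$ \sigma(t)^2=\tr\big(\varrho(t)O(t)^2\big),\qquad \nabla_k(t)=[L_k,O(t)] .$$
At the final time, after the last control, $\sigma(T)^2=\tr(\rho_0O^2)$.

\begin{lemm}\label{Lvar} The function $\sigma$ is nondecreasing and:
$$ \sigma(0)^2+\int_0^T\sum_k\tr\big(\varrho(t)\nabla_k(t)^\star\nabla_k(t)\big)\,dt\le\sigma(T)^2 .$$
\end{lemm}

{\it Proof.} Between two controls, we pass to the interaction picture of $U_0$. There $\varrho(t)$ is $C^1$ in trace norm and $O(t)$ is strongly $C^1$. Differentiating and going back, one gets:
$$ \frac{d}{dt}\sigma^2=\tr\Big(\varrho\,\big({\cal D}^\star(O^2)-O\,{\cal D}^\star(O)-{\cal D}^\star(O)\,O\big)\Big)=\sum_k\tr(\varrho\nabla_k^\star\nabla_k). $$
When a channel ${\cal C}$ is applied, $\sigma^2$ has a nonnegative jump, because of the Kadison--Schwarz inequality ${\cal C}^\star(O^2)\ge{\cal C}^\star(O)^2$. $\Box$

For a function $Q(t)$ with values in the Hermitian $d\times d$ matrices, set:
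$$ \Lambda(Q)=i\int_0^T\tr\big(\varrho(t)[Q(t),O(t)]\big)\,dt .$$
If $Q$ is continuous and $\varepsilon Q(t)$ is added to the Hamiltonian, Duhamel's formula shows that $\Lambda(Q)$ is the derivative at $\varepsilon=0$ of the final expectation of $O$.

\begin{lemm}\label{Lthree} Let $\xi$, $x$, $y$ and $R$ be as in (\ref{defK})(\ref{defR}). Then:
\begin{align}
|\Lambda(S_\xi)|&\le\|\xi\|\,\sigma(0),\label{e1}\\
|\Lambda(\beta(x,y))|&\le2\Big(\int_0^T\|\alpha(x,y)\|\,dt\Big)^{1/2}\big(\sigma(T)^2-\sigma(0)^2\big)^{1/2},\label{e2}\\
|\Lambda(R)|&\le\sigma(T)\int_0^T\osc R(t)\,dt .\label{e3}
\end{align}
\end{lemm}

{\it Proof.} Set $f=-i\xi/2$. From (\ref{weyl}), one has:
$$ W(\varepsilon f)^\star H_0^{tot}(t)W(\varepsilon f)=H_0^{tot}(t)+\varepsilon S_\xi(t), $$
where $H_0^{tot}(t)$ is the operator (\ref{ham}) at $\theta=0$. The corresponding relation for the propagators follows term by term from the Dyson series. Moreover, $W(\varepsilon f)$ commutes with the $L_k$, with the Kraus operators of the controls and with $O$. Thus, adding $\varepsilon S_\xi$ to the Hamiltonian gives the final expectation:
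$$\tr\big(W(\varepsilon f)\varrho(0)W(\varepsilon f)^\star O(0)\big).$$
Differentiating at $\varepsilon=0$, we obtain:
$$ |\Lambda(S_\xi)|=\big|\tr\big([\Phi(f),\varrho(0)]\,O(0)\big)\big|\le2\|\Phi(f)\varrho(0)^{1/2}\|_2\,\|O(0)\varrho(0)^{1/2}\|_2=2\|f\|\sigma(0). $$
This is (\ref{e1}). Next, $[L_k^\star,O(t)]=-\nabla_k^\star$, so that the Leibniz rule gives:
$$ [\beta(x,y),O(t)]=\sum_k\big(M_k^\star\nabla_k-\nabla_k^\star M_k\big). $$
The expectation of this operator in $\varrho(t)$ is bounded by $2\|\alpha\|^{1/2}\big(\sum_k\tr(\varrho\nabla_k^\star\nabla_k)\big)^{1/2}$. Inequality (\ref{e2}) then follows from the Cauchy--Schwarz inequality in $t$ and from Lemma \ref{Lvar}. Finally, one may subtract a scalar from $R(t)$ so that its norm becomes $\frac12\osc R(t)$. Hence $|\tr(\varrho[R,O(t)])|\le\sigma(t)\osc R(t)$, which proves (\ref{e3}). $\Box$

{\it Proof of Proposition \ref{Pup}.} One has $G=S_\xi+\beta(x,y)+R$. We add the three estimates of Lemma \ref{Lthree} and apply the Cauchy--Schwarz inequality in $\R^2$ to the first two. Taking the infimum, we get $|\Lambda(G)|\le K(T)\sigma(T)$. The Proposition follows from (\ref{qfi}). $\Box$

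\section{Proof of Theorem \ref{T1}.}\label{s4}

We first associate a dephasing rate with any pair of states of the probe (Proposition \ref{Prate}). Then we build a protocol from a time dependent family of states, and we compute its effect in the presence of both noises (Proposition \ref{Pprot}). When $r=0$, unitary pulses produce the same effect (Proposition \ref{Popen}). Lastly, a minimax argument provides states which realize $K(T)$ up to a constant (Proposition \ref{Pmm}).

For a density matrix $\rho$ on $\C^d$, we define a vector $\ell\in\C^r$ and a matrix $\Gamma\ge0$ by:
$$ \ell_k=\tr(\rho L_k),\qquad \Gamma_{lk}=\tr\big(\rho\,(L_k-\ell_k)^\star(L_l-\ell_l)\big). $$
From (\ref{albe}), one has:
\begin{equation}\label{mom}
\tr(\rho\beta)=2\re\langle x,\ell\rangle+\langle\ell,y\ell\rangle+\tr(y\Gamma),\qquad
\tr(\rho\alpha)=|x+y\ell|^2+\tr(y^2\Gamma).
\end{equation}
For two density matrices $\rho_\pm$, with the corresponding $\ell_\pm$ and $\Gamma_\pm$, set:
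\begin{equation}\label{defD}
D(\rho_+,\rho_-)=|\ell_+-\ell_-|^2+\tr\Gamma_++\tr\Gamma_--2\|\Gamma_+^{1/2}\Gamma_-^{1/2}\|_1\ \ge0 .
\end{equation}

\begin{prop}\label{Prate} (i) Let $\psi_\pm\in\C^d\otimes\C^d$ be purifications of $\rho_\pm$. There is a unitary $V$ on $\C^d\otimes\C^d$ such that:
$$ V\psi_+=\psi_-,\qquad \re\tr\big(V\,{\cal D}(|\psi_+\rangle\langle\psi_-|)\big)=-\tfrac12D(\rho_+,\rho_-). $$
(ii) One has:
$$ D(\rho_+,\rho_-)\le\sup_{x,y}\Big\{2\tr\big((\rho_+-\rho_-)\beta(x,y)\big)-\tr\big((\rho_++\rho_-)\alpha(x,y)\big)\Big\}. $$
\end{prop}

{\it Proof.} (i) Let $E_\pm:\C^r\to\psi_\pm^\perp$ map the $k$-th basis vector to $(L_k-\ell_{\pm,k})\psi_\pm$. Then $E_\pm^\star E_\pm$ is the transpose of $\Gamma_\pm$, so that $\|E_+E_-^\star\|_1=\|\Gamma_+^{1/2}\Gamma_-^{1/2}\|_1$. By polar decomposition, there is a unitary $V:\psi_+^\perp\to\psi_-^\perp$ with $\tr(VE_+E_-^\star)=\|E_+E_-^\star\|_1$. We extend it by $V\psi_+=\psi_-$. Then:
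\begin{align*}
\tr\big(V{\cal D}(|\psi_+\rangle\langle\psi_-|)\big)&=\sum_k\Big(\langle L_k\psi_-,VL_k\psi_+\rangle-\tfrac12\|L_k\psi_+\|^2-\tfrac12\|L_k\psi_-\|^2\Big)\\
&=\langle\ell_-,\ell_+\rangle+\|E_+E_-^\star\|_1-\tfrac12\big(|\ell_+|^2+\tr\Gamma_++|\ell_-|^2+\tr\Gamma_-\big).
\end{align*}
The real part is $-\frac12D(\rho_+,\rho_-)$.

(ii) Alberti's formula \cite{Alb} states that:
$$2\|\Gamma_+^{1/2}\Gamma_-^{1/2}\|_1=\inf_{Q>0}\big(\tr(Q\Gamma_+)+\tr(Q^{-1}\Gamma_-)\big).$$
Given $Q>0$, set $y=(I-Q)(I+Q)^{-1}$. One has $\|y\|<1$ and:
$$ I-Q=2y-\frac{2y^2}{I+y}\le2y-y^2,\qquad I-Q^{-1}=-2y-\frac{2y^2}{I-y}\le-2y-y^2 .$$
Set $z=\ell_+-\ell_-$ and $x=z-\frac12y(\ell_++\ell_-)$. By (\ref{mom}), the expression between braces in (ii) equals:
$$ 2|z|^2-\tfrac12|yz|^2+\tr\big((2y-y^2)\Gamma_+\big)+\tr\big((-2y-y^2)\Gamma_-\big). $$
It is therefore at least $|z|^2+\tr((I-Q)\Gamma_+)+\tr((I-Q^{-1})\Gamma_-)$. The supremum over $Q$ of this last quantity is $D(\rho_+,\rho_-)$. $\Box$

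We now fix $T$ and an integer $m\ge1$. For $n\ge1$, set $\delta=T/n$ and $t_j=j\delta$. An {\it admissible family} is a family of density matrices $\rho_{p,j}$, with $0\le p\le m$ and $0\le j<n$, such that $Z_j=\rho_{p+1,j}-\rho_{p,j}$ does not depend on $p$. For such a family, set:
\begin{equation}\label{defA}
A=\delta\sum_j\tr\big(Z_jG(t_j)\big),\qquad f_Z=\delta\sum_{j,\mu}\tr(Z_jS_\mu)\,g_\mu(t_j),
\end{equation}
\begin{equation}\label{defw}
w_p=\|f_Z\|^2+\delta\sum_jD(\rho_{p+1,j},\rho_{p,j}),\qquad c=\frac1{m+1}\sum_{p=0}^{m-1}e^{-w_p/2}.
\end{equation}

\begin{prop}\label{Pprot} There is a sequence $\varepsilon_n\to0$ such that, for every admissible family:
\begin{equation}\label{low1}
F(T)\ge A^2e^{-w_0}-\varepsilon_n\qquad\text{if } m=1,
\end{equation}
\begin{equation}\label{low2}
F(T)\ge\frac{c^2A^2}{2(1-c)}-\varepsilon_n\qquad\text{for any } m .
\end{equation}
\end{prop}

{\it Proof.} All remainders below are uniform in the family and in $|\theta|\le1$.

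{\it The protocol.} The ancilla is $\C^d\otimes\C^{m+1}$. The first factor is called the reference. The second one is called the register, and it starts in the state $(m+1)^{-1/2}\sum_p|p\rangle$. Choose purifications $\psi_{p,j}$ of $\rho_{p,j}$. Let $V_{p,j}$ be given by Proposition \ref{Prate} (i) for $\psi_+=\psi_{p+1,j}$ and $\psi_-=\psi_{p,j}$. Set $Y_{0,j}=I$ and $Y_{p+1,j}=Y_{p,j}V_{p,j}$.

At time $t_j$, we prepare the probe and the reference by the isometry $|p\rangle\mapsto\psi_{p,j}\otimes|p\rangle$. At time $t_{j+1}$, we apply $\sum_pY_{p,j}\otimes|p\rangle\langle p|$, and we discard the state of the probe and of the reference.

{\it One step.} Fix $p$. The block $(p+1,p)$ of the joint state of the register and the bath is an operator on ${\cal F}$. It is initially $(m+1)^{-1}|\Omega\rangle\langle\Omega|$, and the $j$-th step transforms it by:
$$ {\cal T}_jX=\tr_{\C^d\otimes\C^d}\Big(V_{p,j}\ {\cal U}_\theta(t_{j+1},t_j)\big(|\psi_+\rangle\langle\psi_-|\otimes X\big)\Big). $$
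The map ${\cal T}_j$ is a contraction for the trace norm. Take $X=|W(f)\Omega\rangle\langle W(f')\Omega|$ with $f$ and $f'$ in a bounded set, and put $X'=|\psi_+\rangle\langle\psi_-|\otimes X$. By (\ref{short}) and by Duhamel's formula for the bounded map ${\cal D}$, one has in trace norm:
$$ {\cal U}_\theta(t_{j+1},t_j)X'=X'-i\delta[H_\theta(t_j),X']+\delta{\cal D}X'+o(\delta). $$
Since $V_{p,j}\psi_+=\psi_-$, it follows that:
$$ {\cal T}_jX=X-i\delta\big(h_{p+1,j}X-Xh_{p,j}\big)+\delta\gamma_jX+o(\delta), $$
where:
\begin{equation}\label{hpj}
h_{p,j}=\tr\big(\rho_{p,j}(H_0+\theta G)(t_j)\big)+\Phi\Big(\sum_\mu\tr(\rho_{p,j}S_\mu)g_\mu(t_j)\Big).
\end{equation}
The numbers $\gamma_j=\tr(V_{p,j}{\cal D}(|\psi_+\rangle\langle\psi_-|))$ are bounded and independent of $\theta$, and $\re\gamma_j=-\frac12D(\rho_{p+1,j},\rho_{p,j})$. Consequently:
$$ {\cal T}_jX={\cal T}_j^0X+o(\delta),\qquad {\cal T}_j^0X=e^{\delta\gamma_j}e^{-i\delta h_{p+1,j}}Xe^{i\delta h_{p,j}} .$$

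{\it Iteration.} Set $X_j={\cal T}^0_{j-1}\cdots{\cal T}^0_0|\Omega\rangle\langle\Omega|$. By the Weyl relations, $X_j$ is an operator $X$ of the above form, with $f$ and $f'$ bounded independently of $j$ and $n$, multiplied by a number of modulus at most $1$. Since the ${\cal T}_j$ are contractions:
$$ \big\|{\cal T}_{n-1}\cdots{\cal T}_0|\Omega\rangle\langle\Omega|-X_n\big\|_1\le\sum_j\|({\cal T}_j-{\cal T}_j^0)X_j\|_1=o(1). $$
For $j=n$, one has $f-f'=-f_Z$. Using (\ref{weyl}) to compute $\tr X_n$, we find that the final state $\rho_\theta$ of the register satisfies:
\begin{equation}\label{coh}
\langle p+1|\rho_\theta|p\rangle=\frac1{m+1}\,e^{i\chi_p-i\theta A-w_p/2}+o(1),
\end{equation}
where $\chi_p$ is real and independent of $\theta$. The remainder in (\ref{coh}) tends to $0$ uniformly for $|\theta|\le1$, and its second derivative is bounded, by (\ref{second}). Hence its first derivative at $\theta=0$ also tends to $0$.

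{\it The measurement.} Let $P=\sum_{p<m}e^{-i\chi_p}|p\rangle\langle p+1|$ and $O=i(P-P^\star)$. Then:
$$ \tr(\rho_0P)=c+o(1),\qquad \partial_\theta\tr(\rho_\theta O)|_{\theta=0}=2cA+o(1). $$
If $m=1$, one has $O^2=I$ and $2c=e^{-w_0/2}$, which gives (\ref{low1}). In general $\|P\|\le1$. Thus $\|(P-I)\rho_0^{1/2}\|_2^2$ and $\|(P^\star-I)\rho_0^{1/2}\|_2^2$ are both at most $2-2\re\tr(\rho_0P)$. Therefore $\tr(\rho_0O^2)\le8(1-c)+o(1)$. Since $1-c\ge(m+1)^{-1}$ and $A$ is bounded, (\ref{low2}) follows. $\Box$

The next Proposition uses the averaging mechanism of dynamical decoupling \cite{VKL}.

\begin{prop}\label{Popen} If $r=0$ and $m=1$, then (\ref{low1}) holds with $F_0(T)$ in place of $F(T)$.
\end{prop}

{\it Proof.} Let $z_a$ be the eigenvalues of $Z_j$, and let $\Pi_a$ be corresponding orthogonal projections of rank one. The positive and negative parts $z_a^\pm$ have the same sum $\tau\le1$. If $\tau>0$, then:
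$$Z_j=\sum_{a,a'}\tau^{-1}z_a^+z_{a'}^-(\Pi_a-\Pi_{a'}),$$
and the coefficients have sum $\tau$. We share the remaining weight $1-\tau$ equally between two opposite differences. Thus $Z_j$ is a convex combination, with a bounded number of terms, of matrices $Y(|e_1\rangle\langle e_1|-|e_0\rangle\langle e_0|)Y^\star$. Here $Y$ is unitary and $e_0,\dots,e_{d-1}$ is the canonical basis.

Let $\Theta e_a=e^{2i\pi a/d}e_a$. We replace each $Y$ by the $d$ matrices $Y\Theta^k$, $0\le k<d$, with equal weights. This gives unitaries $Y_i$ and weights $\pi_i$ of sum $1$ such that, for every matrix $Q$:
$$ \sum_i\pi_iY_i^\star QY_i=\sum_a\tr(\rho'_{a,j}Q)\,|e_a\rangle\langle e_a|,\qquad \rho'_{a,j}=\sum_i\pi_iY_i|e_a\rangle\langle e_a|Y_i^\star .$$
Moreover $\rho'_{1,j}-\rho'_{0,j}=Z_j$.

We divide $[t_j,t_{j+1}]$ into intervals of lengths $\pi_i\delta$. We apply $Y_i$ at the beginning of the $i$-th interval and $Y_i^\star$ at its end. By (\ref{short}), the resulting unitary maps $e_a\otimes W(f)\Omega$ to:
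$$e_a\otimes e^{-i\delta h_{a,j}}W(f)\Omega+o(\delta),$$
where $h_{a,j}$ is defined by (\ref{hpj}) with $\rho'_{a,j}$. Starting from $(e_0+e_1)/\sqrt2$ and iterating as above, we obtain (\ref{coh}), with $e_0$ and $e_1$ as the two states of the register. The same observable $O$ satisfies $O^2\le I$, and the conclusion follows. $\Box$

For $\xi\in\hh$ and for sequences $(x_j,y_j)$, we write $\alpha_j$ and $\beta_j$ for the matrices (\ref{albe}), and we set $R_j=G(t_j)-S_\xi(t_j)-\beta_j$. The discrete version of (\ref{defK}) is:
$$ K_n=\inf\mathcal{K}_n,\qquad \mathcal{K}_n=\Big(\|\xi\|^2+4\delta\sum_j\|\alpha_j\|\Big)^{1/2}+\delta\sum_j\osc R_j .$$

\begin{prop}\label{Pmm} One has $\liminf K_n\ge K(T)$. For each $n$, there is an admissible family with $m=1$ such that $w_0\le1$ and $A\ge K_n/2$. If $r=0$, one may take $A\ge K_n$.
\end{prop}

{\it Proof.} We insert the step functions with values $(x_j,y_j)$ in (\ref{defK}). By uniform continuity of $G$ and of the $g_\mu$, one gets $K(T)\le\mathcal{K}_n+\varepsilon'_n(1+\|\xi\|)$, where $\varepsilon'_n\to0$ is independent of $(\xi,x,y)$. Since $\|\xi\|\le\mathcal{K}_n$, the first statement follows.

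For any family $(\rho_{0,j},\rho_{1,j})$ of density matrices, set:
$$ {\cal M}=\re\langle\xi,f_Z\rangle+\delta\sum_j\tr(Z_j\beta_j),\qquad
{\cal N}=\Big(\|\xi\|^2+\delta\sum_j\tr\big((\rho_{1,j}+\rho_{0,j})\alpha_j\big)\Big)^{1/2}, $$
$$ {\cal E}=A-{\cal M}+{\cal N}=\delta\sum_j\tr(Z_jR_j)+{\cal N}. $$
The function ${\cal E}$ is continuous. It is concave in the family, which runs over a compact convex set. It is convex in $(\xi,x,y)$, since ${\cal M}$ is real linear and ${\cal N}$ is a seminorm. Under these conditions, the minimax theorem \cite{Sion} gives:
$$ \max_\rho\ \inf_{\xi,x,y}{\cal E}=\inf_{\xi,x,y}\ \max_\rho{\cal E}. $$
Fix $(\xi,x,y)$. Let $\Pi_j^+$ and $\Pi_j^-$ be rank one eigenprojections of $R_j$ for its largest and smallest eigenvalues. Let $\Pi_j$ be one of $\alpha_j$ for its largest eigenvalue. With $\rho_{1,j}=\frac12(\Pi_j^++\Pi_j)$ and $\rho_{0,j}=\frac12(\Pi_j^-+\Pi_j)$, one has:
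$$ {\cal E}\ge\frac\delta2\sum_j\osc R_j+\Big(\|\xi\|^2+\delta\sum_j\|\alpha_j\|\Big)^{1/2}\ge\frac{K_n}2 .$$
If $r=0$, the choice $\rho_{1,j}=\Pi_j^+$, $\rho_{0,j}=\Pi_j^-$ gives ${\cal E}\ge K_n$.

There is thus one family such that ${\cal E}\ge K_n/2$ (respectively ${\cal E}\ge K_n$) for all $(\xi,x,y)$. Taking $(\xi,x,y)=0$, we get the lower bound for $A$. Since ${\cal N}-{\cal M}$ is positively homogeneous and bounded from below, it is nonnegative. Hence, for all $(\xi,x,y)$:
$$ 2{\cal M}-{\cal N}^2\le2{\cal N}-{\cal N}^2\le1 .$$
The left hand side is a sum of one term depending on $\xi$ and of one term for each $(x_j,y_j)$. We take $\xi=f_Z$ and the supremum over each $(x_j,y_j)$. By Proposition \ref{Prate} (ii), this gives $w_0\le1$. $\Box$

{\it End of the proof of Theorem \ref{T1}.} We apply (\ref{low1}) to the family of Proposition \ref{Pmm}. This gives $F(T)\ge K_n^2/(4e)-\varepsilon_n$. If $r=0$, Proposition \ref{Popen} gives $F_0(T)\ge K_n^2/e-\varepsilon_n$. Letting $n\to\infty$ and using Proposition \ref{Pup}, we obtain the Theorem. $\Box$

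\section{Proofs of Theorem \ref{T2} and Corollary \ref{Zeno}.}\label{s5}

The upper limits in Theorem \ref{T2} come from Proposition \ref{Pup}. The lower limits come from (\ref{low1}) in case (i) and from (\ref{low2}) in case (ii). For the latter, we need the rate $D$ for two nearby states. For a density matrix $\rho>0$ and a traceless Hermitian matrix $Z$, set:
$$ q(\rho,Z)=\sup_{x,y}\big\{\tr(Z\beta(x,y))-\tr(\rho\,\alpha(x,y))\big\},\qquad b_Z=\big(\tr(ZS_\mu)\big)_\mu\in\R^\nu .$$

\begin{lemm}\label{Lloc} The function $q(\cdot,Z)$ is finite and continuous on the set $\rho>0$. Locally uniformly on this set, one has as $\eta\to0$:
$$ D(\rho+\eta Z,\rho)=\eta^2q(\rho,Z)+O(\eta^3). $$
\end{lemm}

{\it Proof.} Since $I,L_1,\dots,L_r$ are linearly independent and $\rho>0$, one has $\Gamma>0$. Let $\dot\ell$ and $\dot\Gamma$ be the derivatives of $\ell$ and $\Gamma$ in the direction $Z$. Differentiating the first equality in (\ref{mom}), we get:
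$$\tr(Z\beta)=2\re\langle x+y\ell,\dot\ell\rangle+\tr(y\dot\Gamma).$$
We use $x+y\ell$ and $y$ as independent variables. In a basis where $\Gamma$ is diagonal with eigenvalues $\lambda_k$, we find:
$$ q(\rho,Z)=|\dot\ell|^2+\sup_y\big\{\tr(y\dot\Gamma)-\tr(y^2\Gamma)\big\}=|\dot\ell|^2+\frac12\sum_{k,l}\frac{|\dot\Gamma_{kl}|^2}{\lambda_k+\lambda_l}. $$
This is continuous in $\rho$, because the map $y\mapsto y\Gamma+\Gamma y$ has a continuous inverse. The expansion of the Bures distance \cite{Hub} reads, locally uniformly in $\Gamma>0$:
$$ \tr(\Gamma+E)+\tr\Gamma-2\|(\Gamma+E)^{1/2}\Gamma^{1/2}\|_1=\frac12\sum_{k,l}\frac{|E_{kl}|^2}{\lambda_k+\lambda_l}+O(\|E\|^3). $$
We apply it with $E=\eta\dot\Gamma+O(\eta^2)$ in (\ref{defD}). $\Box$

{\it Proof of Theorem \ref{T2}. Upper limits.} In (\ref{defK}), take $x$ and $y$ constant and $\xi=\int_0^T\sum_\mu b_\mu g_\mu(s)\,ds$. The vector $u(t)$ with components $\re\langle\xi,g_\mu(t)\rangle$ equals $\int_0^TC(t-s)b\,ds$. By (H) and dominated convergence:
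$$ \int_0^T|u(t)-\Sigma b|\,dt\le|b|\int_\R\min(|t|,T)\,\|C(t)\|\,dt=o(T^{1/2}). $$
In particular:
\begin{equation}\label{norm}
\Big\|\int_0^T\sum_\mu b_\mu g_\mu(s)\,ds\Big\|^2=\int_0^Tb\cdot u(t)\,dt=T\,b\cdot\Sigma b+o(T^{1/2}).
\end{equation}
Therefore:
$$ K(T)\le T^{1/2}\big(b\cdot\Sigma b+4\|\alpha(x,y)\|\big)^{1/2}+T\osc\big(G-X(b,x,y)\big)+o(T^{1/2}). $$
By Proposition \ref{Pup}, one has $\limsup F(T)/T^2\le\kappa_2$. If $G\in{\cal S}$, one also has $\limsup F(T)/T\le\kappa_1<\infty$.

{\it Lower limit in case (i).} Since $I\in{\cal S}$, the distance from $G$ to ${\cal S}$ in operator norm is $\frac12\kappa_2^{1/2}$, and it is positive. By duality, there is a Hermitian matrix $Z$ orthogonal to ${\cal S}$ with $\|Z\|_1=2$ and $\tr(ZG)=\kappa_2^{1/2}$. It is traceless, so that $Z=\rho_+-\rho_-$ for two density matrices. One also has $\Sigma b_Z=0$ and $\tr(Z\beta(x,y))=0$ for all $(x,y)$.

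For $T>1$, set $\lambda=T^{1/2}$ and $\zeta=\lambda^{-1}{\bf 1}_{[0,\lambda]}*{\bf 1}_{[0,T-\lambda]}$. The function $\zeta$ is continuous, it is supported in $[0,T]$, and $0\le\zeta\le1$. We take $m=1$, $\rho_{0,j}=\rho_-$ and $\rho_{1,j}=\rho_-+\zeta(t_j)Z$. By Proposition \ref{Prate} (ii), all the rates $D$ vanish. Letting $n\to\infty$ in (\ref{low1}), we obtain:
$$ F(T)\ge\kappa_2(T-\lambda)^2e^{-v},\qquad v=\frac1{2\pi}\int_\R|\hat\zeta(\omega)|^2J_Z(\omega)\,d\omega, $$
where $J_Z(\omega)=\int_\R\cos(\omega t)\,b_Z\cdot C(t)b_Z\,dt\ge0$. Since $J_Z(0)=0$, one may replace $\cos(\omega t)$ by $\cos(\omega t)-1$ in this integral. Then (H) gives:
$$ \int_\R\frac{J_Z(\omega)}{\omega^2}\,d\omega\le\pi\int_\R|t|\,|b_Z\cdot C(t)b_Z|\,dt<\infty .$$
Besides, $|\hat\zeta(\omega)|\le2|\omega|^{-1}\min\big(1,2/(\lambda|\omega|)\big)$. Hence $v\to0$ as $T\to\infty$, which proves (i).

{\it Lower limit in case (ii).} Fix $\rho>0$, a traceless Hermitian matrix $Z$, an integer $m$ and $\varepsilon>0$. Set $\eta=\varepsilon T^{-1/2}$ and $v=b_Z\cdot\Sigma b_Z+q(\rho,Z)$. For large $T$, the matrices $\rho_{p,j}=\rho+p\eta Z$ form an admissible family, and $A^2=\varepsilon^2T(\tr(ZG))^2$. We let $n\to\infty$ and then $T\to\infty$. By (\ref{norm}) and Lemma \ref{Lloc}, each $w_p$ tends to $\varepsilon^2v$. Thus (\ref{low2}) yields:
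$$ \liminf\frac{F(T)}T\ge\frac{c^2\varepsilon^2(\tr(ZG))^2}{2(1-c)},\qquad c=\frac m{m+1}e^{-\varepsilon^2v/2}. $$
We let $m\to\infty$ and then $\varepsilon\to0$. If $v>0$, the right hand side tends to $(\tr(ZG))^2/v$. If $v=0$, it is zero or tends to infinity, according to whether $\tr(ZG)$ vanishes or not. In all cases:
\begin{equation}\label{lag}
\liminf\frac{F(T)}T\ge2\tr(ZG)-v=\inf_{b,x,y}\Big\{2\tr\big(Z(G-X(b,x,y))\big)+b\cdot\Sigma b+4\tr(\rho\,\alpha(x,y))\Big\}.
\end{equation}
The equality follows by minimizing separately in $b$ and in $(x,y)$.

For any density matrix $\rho$, let $\kappa(\rho)$ be the minimum of $b\cdot\Sigma b+4\tr(\rho\,\alpha(x,y))$ on the nonempty affine space defined by $G-X(b,x,y)\in\R I$. This is a convex quadratic problem with affine constraints. It therefore has a Lagrange multiplier, that is, a traceless $Z$ for which the infimum in (\ref{lag}) equals $\kappa(\rho)$. Hence $\liminf F(T)/T\ge\kappa(\rho)$ for all $\rho>0$. Since $\kappa((1-s)\rho+sI/d)\ge(1-s)\kappa(\rho)$ for $0<s<1$, this extends to all density matrices. The minimax theorem gives $\max_\rho\kappa(\rho)=\kappa_1$, and (ii) follows. $\Box$

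{\it Proof of Corollary \ref{Zeno}.} We may assume that $J(\omega)\ge c_0\omega^{s_0}$ on $(0,\omega_0)$, with $c_0>0$ and $s_0\ge0$. For the scalar product $\re\langle\cdot,\cdot\rangle$, the closed real spans of the curves $g_\mu$ are mutually orthogonal. Each of them embeds isometrically into $L^2(J\,d\omega;\R^2)$ by $g_\mu(t)\mapsto(\cos\omega t,\sin\omega t)$.

Fix an integer $k\ge1$. Choose a bounded real function $\zeta$, supported in $[1,2]$, with $\int\zeta(\omega)\,d\omega=1$ and $\int\omega^i\zeta(\omega)\,d\omega=0$ for $1\le i<k$. For $\lambda>2/\omega_0$, let $\xi_\mu$ be the orthogonal projection of $(\lambda\zeta(\lambda\omega)/J(\omega),0)$ on the $\mu$-th span. Then, uniformly for $t\in[0,T]$:
$$ \|\xi_\mu\|^2=O(\lambda^{1+s_0}),\qquad \re\langle\xi_\mu,g_\mu(t)\rangle=\int\zeta(\omega)\cos(\omega t/\lambda)\,d\omega=1+O(\lambda^{-k}). $$
With $\xi=\sum_\mu\xi_\mu$ in (\ref{defK}), we get:
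$$K(T)=O\big(N^{1/2}\lambda^{(1+s_0)/2}+N\lambda^{-k}\big).$$
For large $N$, take $\lambda=N^{1/(2k)}$. Proposition \ref{Pup} then gives $F(T)=O(N^{1+(1+s_0)/(2k)})$, and $k$ is arbitrary. $\Box$

\end{document}
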